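# Padded decompositions in ℓ∞ by peeling around the median

Claude

*Autonomous unpublished manuscript*

## Abstract

Krauthgamer, Petruschka and Petruschka (ESA 2026) showed that a padded decomposition of $n$ points in $\ell_\infty^d$, of quality $O(\log n\cdot\log\log d)$, can be sampled in time $\tilde O(nd^2)$. We give a short, self-contained proof. Our algorithm makes one random cut on each side of the median in each coordinate, outputs the points in the remaining box as a cluster, and recurses on the pieces it cut off. The analysis consists of a counting argument, an inequality for one random threshold, and one induction. It also improves the running time to $O(nd\log n)$ and gives padding for a wider range of radii.

## 1. Introduction

Let $X$ be a set of $n$ points in $\mathbb R^d$ with the $\ell_\infty$ distance, and let $B(x,r)=\{y\in X:\|x-y\|_\infty\le r\}$. For a partition $\mathcal P$ of $X$, write $\mathcal P(x)$ for the part, or *cluster*, containing $x$. A random partition $\mathcal P$ is a **$(\beta,\delta,\Delta)$-padded decomposition** if its clusters always have diameter at most $\Delta$ and

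$$
\Pr\big[B(x,\gamma\Delta)\subseteq \mathcal P(x)\big]\ \ge\ e^{-\beta\gamma}
\qquad\text{for all }x\in X,\ \gamma\in[0,\delta].
$$

Its **quality** is $\max\{\beta,1/\delta\}$. Throughout, $\log$ is to base 2. We assume $n\ge2$ and, by appending zero coordinates if necessary, $d\ge4$.

### Previous results

Every $n$-point metric has padded decompositions of quality $O(\log n)$ that can be sampled in polynomial time, and this quality is optimal in general [Bar96]. For graphs, the time can be made near-linear in the number of edges [MS09], but the distance graph of a point set has $\binom n2$ edges. In $\ell_\infty^d$, the best previous result with time near-linear in $n$ is the main theorem of [KPP26].

> **Theorem (Krauthgamer, Petruschka and Petruschka).** Given $n$ points in $\ell_\infty^d$ and $\Delta>0$, a padded decomposition of quality $O(\log n\cdot\log\log d)$ can be sampled in time $\tilde O(nd^2)$.

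Their proof, the only previous one we know of, has four stages.

1. A lemma of Indyk [Ind01] supplies either a dense box or a hyperplane with few points near it.
2. A recursive "terminal reduction" uses this dichotomy to cover some of the points by rectangles of bounded overlap.
3. Iterating the reduction, as in [AP90], gives a sparse neighborhood cover.
4. The reduction of Conroy and Filtser [CF25] from covers to padded decompositions is modified to run quickly on rectangles.

The lemma in stage 1 and the padding analysis in stage 4 are imported from the cited papers.

### What is new

We give a direct algorithm and prove the following.

> **Theorem 1.** Let $L=\lceil\log\log d\rceil+1$. Given $n$ points in $\ell_\infty^d$ and $\Delta>0$, a $\big(48L\ln n,\ \tfrac1{32L},\ \Delta\big)$-padded decomposition can be sampled in worst-case time $O(nd\log n)$.

The quality is $48L\ln n=O(\log n\cdot\log\log d)$, so this contains the theorem of [KPP26].

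Our main contribution is the simpler proof. It has no covers, terminals or dense-box case, and no reduction from covers to partitions. The only result it quotes is that a median can be found in linear time [BFPRT73]. Sorting instead would cost one more factor of $\log n$ in the running time.

The statement is also stronger in two ways.

- The running time is near-linear in the input size $nd$, which saves a factor of $d$.
- Padding holds up to $\delta=\Theta(1/\log\log d)$. The near-linear-time algorithm of [KPP26] has $\delta=\Theta\big(\log\log n/(\log n\,\log\log d)\big)$.

As in [KPP26], arithmetic on reals and drawing a truncated exponential random variable take unit time.

### Sources of the ideas

The ingredients are classical, and we prove what we need about them.

- Moving outward along a coordinate while the tail shrinks doubly exponentially is Indyk's idea [Ind01], and is the source of the factor $\log\log d$. It is closely related to Seymour's region growing [Sey95].
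- Truncated exponential radii are used in [Bar96]. Adapting their rate to local point counts, so that the truncation errors have bounded sum, appears in [ABN11].
- Seymour's method is combined with random radii to decompose directed graphs in [BFHL25, HHWZ25]. The latter paper proves survival bounds of the same shape as ours, with $\log\log n$ in place of $\log\log d$.

The simplification comes from making all $2d$ random cuts around one fixed median. What remains is automatically a cluster, and every piece that is cut off contains at most half of the points.

## 2. The algorithm

Rescale so that $\Delta=2L$, and call $\mathrm{Peel}(X)$. Empty clusters are discarded, and all random draws use fresh randomness.

**Algorithm $\mathrm{Peel}(S)$.** Let $N=|S|$. If $N\le1$, output $S$ as a cluster and return. Otherwise:

1. For each coordinate $i$, let $c_i$ be a median of the values $x_i$, $x\in S$. Let $f_1,\dots,f_{2d}$ be the functions $x\mapsto\pm(x_i-c_i)$, so that each $f_j$ is positive on at most $N/2$ points of $S$. Set $R\leftarrow S$.

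2. For $j=1,\dots,2d$, writing $R(t)=\{x\in R: f_j(x)>t\}$:

   - **Scan.** Start with $(k,w)=(0,2)$. While $w<d$ and $|R(k+1)|\le N/w^2$, replace $(k,w)$ by $(k+1,w^2)$.
   - **Cut.** Draw $U$ uniformly from $[1,w^4]$ and let $t=k+\tfrac14\log_w U\in[k,k+1]$. Set $S_j=R(t)$, $w_j=w$, and $R\leftarrow R\setminus S_j$.

3. Output $S_0=R$ as a cluster, and call $\mathrm{Peel}(S_j)$ for $j=1,\dots,2d$.

The sets $S_0,S_1,\dots,S_{2d}$ are disjoint and their union is $S$.

The weight $w$ plays two roles. A larger $w$ concentrates the threshold $t$, which makes the cut more likely to split a small set that it reaches. It also guarantees that the piece cut off is small, which pays for this risk in the recursion.

## 3. The proof

The first lemma is deterministic.

**Lemma 2.** In every execution of a call with $N\ge2$:

- **(a)** $|S_j|\le N/w_j\le N/2$ for $j=1,\dots,2d$;
- **(b)** $\sum_{j=1}^{2d}w_j^{-2}\le2$;
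- **(c)** $S_0$ has diameter at most $2L$.

*Proof.* (a) The inequality $|R(k)|\le N/w$ holds at the start of a scan by the choice of the median, and the loop condition preserves it. Since $t\ge k$, we have $S_j\subseteq R(k)$.

(b) When the $j$-th scan stops, either $w_j\ge d$, in which case $w_j^2\ge2d$, or $|S_j|\ge|R(k+1)|>N/w_j^2$. In both cases

$$
\frac1{w_j^{2}}\le\frac1{2d}+\frac{|S_j|}{N}.
$$

Sum over $j$, using that the sets $S_j$ are disjoint.

(c) During a scan $w=2^{2^k}$, so the scan stops with $k\le\lceil\log\log d\rceil$. Thus every threshold $t$ is at most $L$, and $S_0\subseteq\prod_i[c_i-L,c_i+L]$. ∎

The second lemma concerns a single threshold.

**Lemma 3.** Fix $k$ and $w\ge2$, and draw $t$ as in the algorithm. For all $a\in\mathbb R$ and $r\in[0,\tfrac12]$,

$$
\Pr[t<a+r]\ \le\ w^{4r}\Pr[t<a]+\frac{2r}{w^2}.
$$

*Proof.* Let $u$ be the point of $[0,1]$ nearest to $a-k$. Then $\Pr[t<a]=(w^{4u}-1)/(w^4-1)$. Replacing $a$ by $a+r$ increases $u$ by at most $r$, so

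$$
\Pr[t<a+r]\ \le\ \frac{w^{4(u+r)}-1}{w^4-1}\ =\ w^{4r}\Pr[t<a]+\frac{w^{4r}-1}{w^4-1}.
$$

Convexity of $r\mapsto w^{4r}$ on $[0,\tfrac12]$ gives $w^{4r}-1\le2r(w^2-1)$. Hence the last term is at most $2r/(w^2+1)$. ∎

The two lemmas combine in one induction.

**Lemma 4.** Let $r\in[0,\tfrac18]$, and let $B\subseteq S$ be a nonempty set of diameter at most $r$. Then $\mathrm{Peel}(S)$ puts all of $B$ in one cluster with probability at least $|S|^{-12r}$.

*Proof.* We use induction on $N=|S|$. The case $N=1$ is trivial, so let $N\ge2$. Define the following events:

- $C_j$, for $0\le j\le2d$, is the event that $B\subseteq S_j$;
- $H_j$, for $1\le j\le2d$, is the event that $S_j$ is the first of $S_1,\dots,S_{2d}$ to meet $B$.

The events $C_j$ are disjoint, and exactly one of $C_0,H_1,\dots,H_{2d}$ occurs.

Fix $j\ge1$ and condition on the first $j-1$ thresholds. They determine $R$, $k$ and $w_j$ for the $j$-th cut. If an earlier piece met $B$, then $H_j$ cannot occur. Otherwise $B\subseteq R$, and we put $a=\min_{x\in B}f_j(x)$. The values of $f_j$ on $B$ lie in $[a,a+r]$. So $H_j$ implies $t<a+r$, while $C_j$ occurs exactly when $t<a$. Applying Lemma 3 and averaging over the conditioning gives

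$$
\Pr[H_j]\ \le\ \mathbb E\big[w_j^{4r}\,\mathbf 1_{C_j}\big]+2r\,\mathbb E\big[w_j^{-2}\big].
$$

Set $w_0=2$, so that also $\Pr[C_0]\le\mathbb E[w_0^{4r}\mathbf 1_{C_0}]$. The left sides of these $2d+1$ inequalities sum to 1. Adding them and using Lemma 2(b), we get

$$
\sum_{j=0}^{2d}\mathbb E\big[w_j^{4r}\,\mathbf 1_{C_j}\big]\ \ge\ 1-4r\ \ge\ 2^{-8r}. \tag{1}
$$

The last inequality holds because $2^{-8r}$ is convex and equals $1-4r$ at $r=0$ and at $r=\tfrac18$.

Now condition on all $2d$ thresholds. If $C_j$ occurs, then $B$ ends in one cluster with probability at least $(w_j/N)^{12r}$. For $j\ge1$ this follows from the induction hypothesis and Lemma 2(a). For $j=0$ it holds because $S_0$ is a cluster and $w_0\le N$. Since every $w_j\ge2$, inequality (1) gives

$$
\Pr[B\text{ ends in one cluster}]
\ \ge\ N^{-12r}\sum_{j=0}^{2d}\mathbb E\big[w_j^{12r}\mathbf 1_{C_j}\big]
\ \ge\ N^{-12r}\,2^{8r}\sum_{j=0}^{2d}\mathbb E\big[w_j^{4r}\mathbf 1_{C_j}\big]
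\ \ge\ N^{-12r}.
$$

This completes the induction. ∎

**Proof of Theorem 1.**

*Diameter.* By Lemma 2(a) the recursion terminates, so the output is a partition of $X$. By Lemma 2(c), every cluster has diameter at most $2L=\Delta$.

*Padding.* For $0\le\gamma\le1/(32L)$, the ball $B(x,\gamma\Delta)$ has diameter at most $r=4L\gamma\le\tfrac18$. By Lemma 4, it lies in $\mathcal P(x)$ with probability at least $n^{-12r}=e^{-(48L\ln n)\gamma}$.

*Running time.* Store sets as lists of pointers to points, and consider a call with $N\ge2$. The medians take $O(dN)$ time. In a scan, compute $R(0)$ from $R$, and then each $R(k+1)$ by filtering $R(k)$. If one of these lists is empty, then $S_j$ will be empty however the scan continues, so we can set $S_j=\emptyset$ and move on. Since $|R(k)|\le N/2^{2^k}$ for each $k$ that the scan reaches, a scan and its cut take $O(N)$ time.

Thus a call takes $O(dN)$ time, not counting its recursive calls on nonempty sets. The sets at each depth of the recursion are disjoint, and by Lemma 2(a) nonempty sets occur only at depth at most $\log n$. The total time is therefore $O(nd\log n)$ in every execution. ∎

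**Remark.** Sparse neighborhood covers now follow by the usual repetition argument. For $0<\rho\le1$, each run puts a given ball $B(x,\rho\Delta/(48L))$ inside a cluster with probability at least $n^{-\rho}$. Take all the clusters from $s=\lceil2n^\rho\ln n\rceil$ independent runs. Each point lies in at most $s$ of them, and with probability at least $1-1/n$ each of these $n$ balls lies inside one of them. This construction is randomized, whereas the cover built as an intermediate step in [KPP26] is deterministic.
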